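\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^{3\times 3}}
\newcommand{\Ms}{\mathbb{M}^{3\times 3}_{\rm sym}}
\newcommand{\LL}{\mathcal{L}(S)}
\newcommand{\LMN}{\mathcal{L}_{MN}(S)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of an inner bound for polycrystals]{A short proof of the Albin--Nesi--Palombaro inner bound for polycrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
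We consider the inclusion $\nabla u\in K$, where $K$ is the cone generated by the rotations of a positive definite $3\times3$ matrix with distinct eigenvalues. Albin, Nesi and Palombaro found a set of attainable average fields which improves the bound of Nesi and Milton for polycrystalline conductors. We give a short proof of their theorem. The two uniaxial fields that generate the set are sums of three rank-one matrices, each giving a rank-one connection to $K$. Three applications of rank-one convexity to a homogeneous function then replace the construction of infinite-rank laminates.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note concerns a differential inclusion whose solutions describe conducting polycrystals of extremal resistivity \cite{ACLM}, \cite{NM}. The datum is a matrix
\begin{equation}\label{S}
S=\diag(s_1,s_2,s_3),\qquad 0<s_1<s_2<s_3,\qquad s_1+s_2+s_3=1 .
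\end{equation}
Write $\M$ for the real $3\times3$ matrices, with the Euclidean norm, and $\Ms$ for the symmetric ones. Let $C=[0,1]^3$ and
\[
K(S):=\{\lambda R^tSR:\ \lambda\in\R,\ R\in SO(3)\}.
\]
Given $A\in\Ms$, the problem is
\begin{equation}\label{diffin}
\nabla u\in K(S)\ \text{ a.e.},\qquad u-Ax\ \text{ is $C$-periodic}.
\end{equation}
An \emph{approximate solution} is a bounded sequence $\{u_j\}$ in $W^{1,2}_{\rm loc}(\R^3;\R^3)$ such that $u_j-Ax$ is $C$-periodic, $\{|\nabla u_j|^2\}$ is locally equi-integrable, and $\dist(\nabla u_j,K(S))\to0$ locally in measure. Let $K^{app}(S)$ be the set of those $A$ for which one exists. The set of physical interest is
\[
K^*(S):=\Big\{\diag(m_1,m_2,m_3)\in K^{app}(S):\ m_i\in[s_1,s_3],\ \sum_i m_i=1\Big\}.
\]
Throughout, a diagonal matrix is identified with the triple of its entries.

The first attainability results are in \cite{ACLM}, \cite{NM} and \cite{Nesi}. In particular, Nesi and Milton \cite{NM} showed that $K^*(S)$ contains a certain polygon $\LMN$. Albin, Nesi and Palombaro \cite[Theorem 5.7]{ANP} proved that
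\[
\LL\subset K^*(S)
\]
for a strictly larger set $\LL$, whose boundary is made of arcs joining $S$ to two uniaxial matrices $U_\alpha$, $U_\beta$ and of their symmetric copies. They later showed that $\LL$ is stable under lamination \cite{ANP2}. The main task in \cite{ANP} is to attain $U_\alpha$ and $U_\beta$. There, the rank-one connections to $K(S)$ are classified, and two curves of ``seed materials'' admitting a double connection are singled out. An infinite-rank laminate is built for each seed with distinct eigenvalues, and its moments are estimated. Finally $U_\alpha$ and $U_\beta$ are reached as limits of such seeds.

We reprove the theorem in full (Theorem \ref{main}) by treating $U_\alpha$ and $U_\beta$ directly. None of the steps just listed is needed. Our first step is algebraic: each of the two matrices can be written as
\begin{equation}\label{idea}
U=N_1+N_2+N_3,\qquad \operatorname{rank}N_k=1,\qquad U-cN_k\in K(S),\qquad c<1 .
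\end{equation}
The second step uses the quasiconvex envelope $g$ of the cubed distance to the positive half of $K(S)$. By \eqref{idea} and rank-one convexity, $g$ grows at $U$ at rate at least $g(U)$ in each direction $cN_k$. The three directions add up to $cU$, and in that direction the rate is $3c\,g(U)$ by homogeneity. Since $c<1$, this forces $g(U)=0$. The exponent three also gives the required equi-integrability, through the determinant. The rest of $\LL$ is filled by rank-one segments. The only external results used are the textbook facts in Appendix \ref{tools}.

Several ingredients have a history. The set $\LL$ and the points $U_\alpha,U_\beta$ are due to \cite{ANP}. The passage from the boundary of $\LL$ to its interior is the straight line argument of \cite{NM}, also used in \cite{ANP}. Envelopes of powers of the distance to a set are studied in \cite{Zhang} and \cite{Yan}, and the use of the determinant for coercivity is standard for quasiregular maps. Our second step is a dual, infinitesimal form of a staircase laminate \cite{Faraco}; see \cite{BSV} and \cite{Guerra} for related arguments with homogeneous rank-one convex functions, and \cite{Sch}, \cite{ACLM} for the constructions that make a uniaxial crystal isotropic. The new point is the decomposition \eqref{idea}, which makes such an argument available at $U_\alpha$ and $U_\beta$.

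The coordinates we use also give a quick proof that $\LL$ strictly contains $\LMN$ (Proposition \ref{compare}). We do not address whether $\LL=K^*(S)$.

\section{Physical motivation: extremal polycrystals}

\noindent
This section is background and is not used in the proofs. A polycrystal made from a crystal of conductivity $\Sigma=\diag(\sigma_1,\sigma_2,\sigma_3)$, with $\sigma_1>\sigma_2>\sigma_3>0$, has local conductivity $R^t(x)\Sigma R(x)$, where $R(x)\in SO(3)$. Let $\theta>0$ solve $\det\Sigma=\theta^2\Tr\Sigma+2\theta^3$. By \cite{ACLM}, every effective conductivity $\sigma^*$ of such a material obeys
\begin{equation}\label{bound}
\det\sigma^*\ge\theta^2\Tr\sigma^*+2\theta^3 .
\end{equation}
The matrix $S=\theta(\theta I+\Sigma)^{-1}$ satisfies \eqref{S}. For each $A\in K^*(S)$, the tensor $\theta(A^{-1}-I)$ lies in the $G$-closure of $\Sigma$ and gives equality in \eqref{bound}; see \cite{NM} and \cite[Section 2]{ANP}. Thus an inner bound for $K^*(S)$ identifies a region in which \eqref{bound} is optimal.

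\section{Rank-one connections: two uniaxial matrices}

\noindent
We normalize the middle eigenvalue instead of the trace. Set
\[
a:=\frac{s_1}{s_2}<1<b:=\frac{s_3}{s_2},\qquad P(w):=2w^2+(1+ab-3a-3b)\,w+2ab .
\]
We have $P(0)>0$, $P(a)=a(1-a)(1-b)<0$ and $P(b)=b(1-a)(1-b)<0$. Hence $P$ has two roots $w_\alpha,w_\beta$, with
\begin{equation}\label{order}
0<w_\beta<a<1<b<w_\alpha .
\end{equation}
For $\gamma\in\{\alpha,\beta\}$ put
\[
D_\gamma:=\diag(1,1,w_\gamma),\qquad c_\gamma:=1-\frac{ab}{w_\gamma}.
\]
Since $a<ab<b$, \eqref{order} gives $c_\beta<0<c_\alpha<1$.

\begin{lemma}\label{three}
For $\gamma\in\{\alpha,\beta\}$ there are positive semidefinite rank-one matrices $N_1,N_2,N_3$ such that $D_\gamma=N_1+N_2+N_3$ and each $D_\gamma-c_\gamma N_k$ has eigenvalues $a,1,b$.
\end{lemma}

The proof is a $2\times2$ computation, given in Section \ref{proofthree}.

\section{Approximate solutions of the inclusion}

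\noindent
Let $K^+:=\{\lambda R^tSR:\ \lambda\ge0,\ R\in SO(3)\}$, a closed cone contained in $K(S)$. Define $f(F):=\dist(F,K^+)^3$ for $F\in\M$, and
\begin{equation}\label{g}
g(A):=\inf_{\varphi\in W^{1,\infty}_0(\Omega;\R^3)}\frac1{|\Omega|}\int_\Omega f(A+\nabla\varphi)\,dx,
\qquad Z:=\{A\in\Ms:\ g(A)=0\}.
\end{equation}
Here $\Omega$ is an open cube or ball. By Proposition \ref{relax}, $g$ does not depend on $\Omega$, and it is continuous and rank-one convex. Clearly $0\le g\le f$. Taking for $\Omega$ the unit ball and replacing $\varphi(x)$ by $\lambda R^t\varphi(Rx)$, we get
\begin{equation}\label{hom}
g(\lambda R^tAR)=\lambda^3g(A),\qquad \lambda>0,\ R\in SO(3).
\end{equation}
Consequently:
\begin{enumerate}
\item[(Z1)] $Z$ contains $K^+$, and it is invariant under positive scaling and under conjugation by rotations;
\item[(Z2)] if $A,B\in Z$ and $A-B$ has rank one, then the segment $[A,B]$ lies in $Z$.
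\end{enumerate}

The first proposition says that points of $Z$ are attainable, and the second produces such points.

\begin{proposition}\label{attain}
One has $Z\subset K^{app}(S)$. Every diagonal $A\in Z$ with $\Tr A=1$ belongs to $K^*(S)$.
\end{proposition}

\begin{proof}
On the unit sphere of $\M$, the determinant is positive wherever $f$ vanishes. So the increasing open sets $\{\det F+nf(F)>1/n\}$, $n=1,2,\dots$, cover the sphere, and by compactness one of them does. For that $n$, homogeneity gives
\begin{equation}\label{coercive}
|F|^3\le n\big(\det F+nf(F)\big)\qquad\text{for all }F\in\M .
\end{equation}

Let $A\in Z$. Choose Lipschitz maps $\varphi_j$ on $C$, vanishing on $\partial C$, with $\int_Cf(A+\nabla\varphi_j)\to0$. Extend them periodically and set $u_j:=Ax+\varphi_j$. Since $\int_C\det\nabla u_j=\det A$, \eqref{coercive} shows that $\{\nabla u_j\}$ is bounded in $L^3(C)$. By H\"older's inequality $\{|\nabla u_j|^2\}$ is locally equi-integrable, and by Poincar\'e's inequality $\{u_j\}$ is bounded in $W^{1,2}_{\rm loc}$. Moreover $\dist(\nabla u_j,K^+)\to0$ in $L^3_{\rm loc}$, hence locally in measure. Thus $A\in K^{app}(S)$.

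The linear inequalities $s_1\Tr F\le F_{ii}\le s_3\Tr F$ hold on $K^+$. They pass to $A=\int_C\nabla u_j$ because $\int_C\dist(\nabla u_j,K^+)\to0$. This proves the second claim.
\end{proof}

\begin{proposition}\label{key}
Let $A=N_1+N_2+N_3$, where the $N_k$ are symmetric and of rank one. If $c<1$ and $A-cN_k\in K^+$ for $k=1,2,3$, then $A\in Z$.
\end{proposition}

\begin{proof}
For small $\eps>0$ set $X_0:=A$ and $X_k:=X_{k-1}+\eps cN_k$, so that $X_3=(1+\eps c)A$. The function $t\mapsto g(X_{k-1}+tcN_k)$ is convex. Comparing its slopes on $[0,\eps]$ and $[-1,0]$ gives
\[
\frac{g(X_k)-g(X_{k-1})}{\eps}\ \ge\ g(X_{k-1})-g(X_{k-1}-cN_k).
\]
Sum over $k$ and use \eqref{hom}:
\[
\frac{(1+\eps c)^3-1}{\eps}\,g(A)\ \ge\ \sum_{k=1}^3\big(g(X_{k-1})-g(X_{k-1}-cN_k)\big).
\]
Now let $\eps\to0$. Each $X_{k-1}$ tends to $A$, $g$ is continuous, and $g(A-cN_k)=0$. Hence $3c\,g(A)\ge3g(A)$. As $c<1$ and $g\ge0$, we conclude that $g(A)=0$.
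\end{proof}

\begin{remark}
The other seeds of \cite[Section 4]{ANP} are not needed below, but they too lie in $Z$. Such a seed is a positive definite $T$ of the form $(1-\mu)F+\mu\lambda R^tTR$, where $0<\mu<1$, $\lambda>0$, $R\in SO(3)$, and $F\in K^+\setminus\{0\}$ is rank-one connected to $\lambda R^tTR$. Taking determinants shows that $\mu\lambda^3<1$, while rank-one convexity gives $g(T)\le\mu\lambda^3g(T)$.
\end{remark}

\section{The set $\LL$}

\noindent
We recall the set introduced in \cite[Section 5]{ANP}. Let $u_\alpha<u_\beta$ be the roots of
\[
H(x):=6s_2x^2+(s_1s_3-3s_2-4s_2^2)\,x+2s_2^2,
\]
and set
\[
U_\alpha:=\diag(u_\alpha,u_\alpha,1-2u_\alpha),\qquad U_\beta:=\diag(1-2u_\beta,u_\beta,u_\beta).
\]
Expanding, and using $s_2=s_2^2(1+a+b)$, we find
\[
(2+w)^2H\Big(\frac1{2+w}\Big)=2s_2^2w^2+(s_1s_3-3s_2+4s_2^2)\,w+2s_1s_3=s_2^2P(w).
\]
Therefore $u_\gamma=1/(2+w_\gamma)$, and $U_\gamma$ has the same eigenvalues as $u_\gamma D_\gamma$.

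\begin{definition}\label{defL}
For $\gamma\in\{\alpha,\beta\}$, take $R\in SO(3)$ such that $R^tU_\gamma R$ and $(u_\gamma/s_2)S$ differ by a matrix of rank one. The arc $\Gamma_\gamma$ consists of the ordered eigenvalue triples of $M/\Tr M$, as $M$ runs over the segment between these two matrices. Let $\Gamma$ be the union of the images of $\Gamma_\alpha\cup\Gamma_\beta$ under the six permutations of the coordinates. The set $\LL$ is the closed region enclosed by $\Gamma$, that is, the union of $\Gamma$ and the bounded components of its complement in the unit-trace plane.
\end{definition}

A rotation $R$ as above exists by Lemma \ref{three}, since $S/s_2=\diag(a,1,b)$ and $c_\gamma\ne0$. In \cite{ANP} one is specified by explicit angles, but the choice does not matter. Indeed, the determinant is affine on rank-one lines, so the characteristic polynomials along the segment are determined by those of its endpoints. In particular, with $N_3$ as in Lemma \ref{three}, $\Gamma_\gamma$ is traced by the trace-normalized eigenvalues of the positive definite matrices
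\begin{equation}\label{Mp}
M_\gamma(p):=(1-p)(D_\gamma-c_\gamma N_3)+pD_\gamma,\qquad 0\le p\le1 .
\end{equation}

\begin{theorem}[Albin, Nesi and Palombaro]\label{main}
If $S$ satisfies \eqref{S}, then $\LL\subset K^*(S)$.
\end{theorem}

\begin{proof}
By Proposition \ref{attain} it suffices to show that $\LL\subset Z$.

The matrices $D_\gamma-c_\gamma N_k$ of Lemma \ref{three} lie in $K^+$, and $c_\gamma<1$. So $D_\gamma\in Z$ by Proposition \ref{key}. By (Z2) the whole segment \eqref{Mp} lies in $Z$, and (Z1) gives $\Gamma\subset Z$.

Now let $A=\diag(m_1,m_2,m_3)\in\LL\setminus\Gamma$. The set $\LL$ is contained in the convex hull of $\Gamma$, which is a compact subset of the open triangle of positive unit-trace triples. Put $A_t:=A+t\,e_3\otimes e_3$ for $t>-m_3$. The point $A_t/(1+t)$ tends to the boundary of the triangle both as $t\to-m_3$ and as $t\to+\infty$. It therefore leaves the component of the complement of $\Gamma$ containing $A$ in both directions, and meets $\Gamma$ at some $t_-<0$ and some $t_+>0$. By (Z1), $A_{t_-}$ and $A_{t_+}$ belong to $Z$. Their difference has rank one and $A$ lies between them, so $A\in Z$ by (Z2).
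\end{proof}

\subsection{Comparison with the bound of Nesi and Milton}
The polygon $\LMN$ is invariant under permutations of the coordinates. Its part in the sextant $m_1\le m_2\le m_3$ is the quadrilateral with vertices
\[
(s_1,s_2,s_3),\qquad \frac{(s_2,s_2,s_3)}{2s_2+s_3},\qquad \frac{(1,1,1)}{3},\qquad \frac{(s_1,s_2,s_2)}{s_1+2s_2}.
\]
The next statement recovers \cite[Proposition 5.10]{ANP}.

\begin{proposition}\label{compare}
The set $\Gamma$ is a simple closed curve, $\LMN\subset\LL$, and $\LL\setminus\LMN$ has positive area.
\end{proposition}

\begin{proof}
On positive unit-trace triples use the projective coordinates $x=m_1/m_2$, $y=m_3/m_2$, which take segments to segments. The sextant becomes $\{0<x\le1\le y\}$, the point $I/3$ becomes $(1,1)$, and the quadrilateral becomes the rectangle $[a,1]\times[1,b]$.

The characteristic polynomial of $M_\gamma(p)$ is $(z-1)q_p(z)$, where
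\[
q_p(z)=(1-p)(z-a)(z-b)+p\,(z-1)(z-w_\gamma).
\]
For $p<1$ we have $q_p(1)<0$, so the eigenvalues are $x<1<y$, and $(x,y)$ is the corresponding point of $\Gamma_\gamma$. Since $N_3\ge0$ and $c_\beta<0<c_\alpha$, the min-max principle shows that $x$ and $y$ are nondecreasing in $p$ for $\gamma=\alpha$ and nonincreasing for $\gamma=\beta$. Thus $\Gamma_\beta\cup\Gamma_\alpha$ is a path from $(w_\beta,1)$ through $(a,b)$ to $(1,w_\alpha)$ along which both coordinates are nondecreasing. It touches the lines $x=1$ and $y=1$ only at its ends.

Every ray from $(1,1)$ into the sextant meets this path. It does so only once, because along an interior ray $x$ decreases while $y$ increases. Hence $\Gamma$ is a simple closed curve, and $\LL$ is the union of the segments from $I/3$ to $\Gamma$. The convex set $(a,1]\times[1,b)$ contains $(1,1)$ and misses the path, so its closure lies in $\LL$. This gives $\LMN\subset\LL$. By \eqref{order}, the ends of the path lie outside the closed set $\LMN$. Since $\LL$ is the closure of its interior, the difference has positive area.
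\end{proof}

\section{Proof of Lemma \ref{three}}\label{proofthree}

\noindent
Drop the index $\gamma$, and let $N_k:=v_k\otimes v_k$, where
\[
v_k:=\frac1{\sqrt3}\Big(\sqrt2\cos\frac{2\pi k}3,\ \sqrt2\sin\frac{2\pi k}3,\ \sqrt w\Big),\qquad k=1,2,3 .
\]
Over these three angles, $\cos$, $\sin$ and $\cos\cdot\sin$ sum to $0$, while $\cos^2$ and $\sin^2$ sum to $3/2$. Hence $N_1+N_2+N_3=\diag(1,1,w)=D$.

The matrices $D-cN_k$ are conjugate to each other by rotations about $e_3$, so it is enough to consider
\[
D-cN_3=\begin{pmatrix}
1-\frac23c&0&-\frac13c\sqrt{2w}\\[2pt]
0&1&0\\[2pt]
-\frac13c\sqrt{2w}&0&w-\frac13cw
\end{pmatrix}.
\]
One eigenvalue is $1$. Since $c=1-ab/w$, the remaining $2\times2$ block has determinant $w(1-c)=ab$ and trace
\[
1+w-\frac{c\,(2+w)}3=a+b+\frac{P(w)}{3w}=a+b .
\]
Its eigenvalues are therefore $a$ and $b$. \qed

\appendix
\section{Relaxation tools}\label{tools}

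\noindent
A function on $\M$ is \emph{rank-one convex} if it is convex on every line whose direction has rank one. We use the following classical facts; see \cite[Theorems 5.3, 5.20 and 6.9]{Dac}.

\begin{proposition}\label{relax}
Let $\Omega\subset\R^3$ be an open cube or ball.
\begin{enumerate}
\item[(i)] For any continuous $f:\M\to[0,\infty)$, the infimum in \eqref{g} is independent of $\Omega$ and equals the quasiconvex envelope of $f$. In particular it is a continuous, rank-one convex function of $A\in\M$.
\item[(ii)] The determinant is affine on rank-one lines, and $\int_\Omega\det(A+\nabla\varphi)\,dx=|\Omega|\det A$ for all $A\in\M$ and $\varphi\in W^{1,\infty}_0(\Omega;\R^3)$.
\end{enumerate}
\end{proposition}

\end{document}
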